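\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\def\bK{\mathbf{K}}
\def\bP{\mathbf{P}}
\def\bQ{\mathbf{Q}}
\def\Kb{\bar K}
\def\la{\langle}
\def\ra{\rangle}
\def\ad{\mathrm{ad}\,}

\begin{document}

\title{Energy divergences with quark loops in Coulomb gauge QCD to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Andra\v si and Taylor found, in six three-loop examples, that the energy divergences of Coulomb gauge graphs containing a renormalized quark loop cancel within sets of graphs having the same denominators. They conjectured that such cancellations are general. We prove this for any number of loops, of quark loops and of external gluons, with arbitrary polarizations. At fixed spatial momenta, each set of graphs in the interpolating gauge is rewritten as an absolutely convergent energy integral, in which the Coulomb limit may be taken under the integral sign. We also find how far the regularization can be varied. For the gauge-fixing term $(\partial_iA_i+\theta^2\partial_0A_0)^2/2\alpha$ with $\alpha\propto\theta^\sigma$, the Coulomb gauge is reached to all orders if $\sigma>3/2$, and is not reached even at one loop if $\sigma\le3/2$.

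\medskip\noindent PACS numbers: 11.15.Bt; 03.70.+k

\medskip\noindent Keywords: QCD, Coulomb gauge, energy divergences
\end{abstract}

\section{Introduction}

In the Coulomb gauge the states contain only physical gluons. The price is that the Coulomb and ghost propagators do not decrease with energy, so a Feynman integral may diverge over its loop energies even when every spatial momentum is fixed. Linear divergences of this kind occur at one loop and cancel between graphs \cite{moh}. Ni\'egawa, Inui and Kohyama \cite{nik} showed that this cancellation survives the insertion of counter-terms to all orders.

The logarithmic divergences which begin at two loops are harder. Doust \cite{doust}, extending work of Cheng and Tsai \cite{ct}, resolved them for transverse external fields, and recovered the terms which Christ and Lee \cite{cl} had obtained by operator ordering. The restriction to transverse fields was removed, at two loops, in \cite{at15}.

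These proofs do not cover renormalized sub-graphs, which grow with energy \cite{at05,at11}. In \cite{at18}, Andra\v si and Taylor inserted a quark loop into the two-loop gluon self-energy. They regularized the integrals by a gauge with a parameter $\theta$, which becomes the Coulomb gauge as $\theta\to0$. In six cases they showed that the graphs with given $\theta$-dependent denominators have a convergent sum, and they conjectured that the cancellation is general. Their later papers \cite{at20,at21} treat the renormalization of such gauges (see also \cite{bz}).

Here we prove the conjecture for all graphs with quark loops and external gluons, in the strong form that each set converges separately (Theorem 1). The proof also gives Feynman rules for the limit. We then show that the gauge-fixing parameter must tend to zero faster than $\theta^{3/2}$, and that this exponent is sharp (Theorem 2). As in \cite{at18}, the quark loops are integrated completely and the other spatial momenta are held fixed.

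Our method is to write the interpolating gauge field as a functional of the Feynman gauge field. Such functionals go back to Dirac \cite{dirac}. They were developed for QCD by Lavelle and McMullan \cite{lm}, and used to relate covariant gauges in \cite{lkf}. The comparison of Feynman rules with different gluon propagators was also the basis of \cite{ct}. What we add is a bound on the resulting energy integrals which is uniform in $\theta$, and a proof that the change of gauge holds set by set at fixed spatial momenta.

\section{The interpolating gauge}

We use Euclidean momenta $k=(k_0,\bK)$, with
\begin{equation}
k^2=k_0^2+\bK^2,\qquad \Kb^2=\bK^2+\theta^2k_0^2,\qquad 0<\theta\le1 .
\end{equation}
The colour group is $SU(N_c)$, with adjoint Casimir $C_G$. We write $[X,Y]^a=f^{abc}X^bY^c$ and $D_\mu=\partial_\mu+g[A_\mu,\ ]$. A dot between fields includes integration over space-time.

The gauge-invariant action is $S=S_{YM}+\Gamma$, where $\Gamma[A]$ is the sum of the minimally subtracted quark loops. The terms of $\Gamma$ with three or more gluons are treated as vertices. The quadratic term, $(k^2\delta_{\mu\nu}-k_\mu k_\nu)\Pi(k^2)$, is put into the propagator, which is then expanded in powers of $\Pi$. The quarks are massive. They may also be massless in graphs with at most three loops in all (see the Appendix).

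The flow gauge of \cite{doust,at18} has the gauge-fixing term
\begin{equation}\label{flow}
\frac{1}{2\theta^2}(\partial_iA_i+\theta^2\partial_0A_0)^2 .
\end{equation}
To keep track of the denominators $\Kb^2$, we embed it in a larger family. Let $\tau(\bK)=\tau(-\bK)$ be an arbitrary function with values in $[0,1]$, and define
\begin{equation}\label{uv}
\Delta=\tau(\bK)\frac{1-\theta^2}{\Kb^2},\qquad
u=\frac{1+k_0^2\Delta}{k^2},\qquad
v=\frac{1-\bK^2\Delta}{k^2},
\end{equation}
\begin{equation}\label{Nn}
N_0=k_0v,\qquad N_i=K_iu,\qquad n=uv .
\end{equation}
Then $N_\mu k_\mu=1$. So the operator $N$, defined by $(NA)(k)=-iN_\mu A_\mu(k)$, satisfies $N\partial=1$. We take the gauge-fixing and ghost terms to be
\begin{equation}\label{gf}
\tfrac12\,NA\cdot n^{-1}NA-\bar c\cdot NDc .
\end{equation}
The ghost denominator now appears in the factor $N$ of the ghost vertex. The gluon propagator is
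\begin{equation}\label{prop}
G_{\mu\nu}=\frac{T_{\mu\lambda}T_{\nu\lambda}}{k^2(1+\Pi)}+n\,k_\mu k_\nu,\qquad T_{\mu\nu}=\delta_{\mu\nu}-k_\mu N_\nu .
\end{equation}
In the plane of $\bK$ and the time axis, $T$ is the product of the column $(|\bK|u,-k_0v)$ with the row $(|\bK|,-k_0)$. Hence, for $\Pi=0$,
\begin{equation}
G_{00}=u,\qquad G_{0i}=0,\qquad G_{ij}=\frac{\delta_{ij}-K_iK_j\Delta}{k^2}.
\end{equation}
For $\tau=0$ this is the Feynman gauge, and we then write $N_F$ and $n_F$ for (\ref{Nn}). For $\tau=1$ we have $u=1/\Kb^2$ and $v=\theta^2/\Kb^2$, and (\ref{gf}) is exactly the gauge (\ref{flow}).

The Hamiltonian formalism is obtained by replacing $\frac12F_{0i}^2$ by $\frac12E_i^2-iE_iF_{0i}$. Integration over $E_i$ is algebraic, and replaces $E_i$ by $iF_{0i}$, apart from a constant in the $EE$ propagator. We therefore cover both formalisms by allowing $A_\mu$ and $F_{0i}$ as external fields.

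\section{Sets of graphs, and a one-loop example}

We fix the external fields, the number of quark loops, and the number $L$ of other loops. All spatial momenta are given generic values. The sign $\lesssim$ denotes inequality up to a constant, which may depend on these momenta and on the external energies. A line whose momentum vanishes identically is the stem of a tadpole. Its colour factor is zero, and we omit such graphs.

When graphs are combined, their loop momenta have to be matched. By a \emph{relabelling} $\rho$ we mean a linear change of the spatial loop momenta, with integer coefficients and determinant $\pm1$, together with shifts by integer combinations of the external momenta. We write $\Sigma\cong\Sigma'$ if
\begin{equation}\label{cong}
\Sigma-\Sigma'=\sum_j\,(H_j-H_j\circ\rho_j),
\end{equation}
where the sum is finite and the $H_j$ are Feynman integrands integrated over their energies. This is the freedom used in \cite{doust,at18}.

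Every integrand is a polynomial in the numbers $\tau(\bK_\ell)$, where $\bK_\ell$ are the momenta of its lines. Those belonging to different $\pm\bK_\ell$ are independent variables. Given a monomial $M$ in these variables, we collect all terms whose monomial can be relabelled into $M$, relabel them so, and then put $\tau=1$. We call the result a \emph{set}. The sum of all the sets is the flow gauge amplitude.

For example, with $\bP'=\bP-\bK$ and $\bQ'=\bQ-\bK$, the monomial $\tau(\bP)\tau(\bQ)\tau(\bP')\tau(\bQ')$ selects the four denominators of sections 6 and 9 of \cite{at18}. Our book-keeping differs slightly from theirs. We keep the factor $1-\theta^2$ in (\ref{uv}), and we leave a part $1/k^2$ of $G_{00}$ in the term without $\tau$. The differences on a line are suppressed by $\theta^2$ or by two powers of its energy, but we need them because we use exact Ward identities.

The simplest example is the set $\tau(\bP)\tau(\bQ)$, with $\bP+\bQ=\bK$, in the one-loop self-energy of a gluon with transverse polarization $\mathbf e$. Three Lagrangian graphs behave at large energy like $(\mathbf e\cdot\bP)^2\Delta(p)\Delta(q)$, whose energy integral grows like $1/\theta$. They have two Coulomb lines, one Coulomb and one spatial line, and a ghost loop. Their coefficients are in the ratio $2:-1:-1$, so the divergence cancels within the set.

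\section{Energy divergences at any number of loops}

The general statement is as follows.

\begin{theorem}
Let $\Sigma_\theta$ be any set of connected graphs, or of one-particle-irreducible graphs, integrated over the $L$ loop energies. The external lines may be any components of $A_\mu$ and $E_i$. Then
\begin{equation}\label{main}
\Sigma_\theta\cong\hat\Sigma_\theta=\int dp_{10}\ldots dp_{L0}\;f_\theta ,
\end{equation}
where $f_\theta$ is continuous in $0\le\theta\le1$, and $|f_\theta|$ is bounded by an integrable function independent of $\theta$. Moreover
\begin{equation}\label{rate}
\hat\Sigma_\theta-\hat\Sigma_0=O(\theta^a)\qquad\text{for every }a<1 .
\end{equation}
If the momenta in $M$ determine all the loop momenta, the relabellings which preserve $M$ form a finite group. After averaging over this group, (\ref{main}) is an equality at each generic value of the spatial momenta.
\end{theorem}

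The last part applies to the denominators of all six examples in \cite{at18}. We construct $f_\theta$ in section 5 and bound it in section 6. We derive (\ref{main}) in section 7, and complete the proof in section 8.

\section{The transformed field}

A finite gauge transformation is
\begin{equation}
A^\omega_\mu=e^{-g\,\ad\omega}A_\mu+\int_0^1dy\,e^{-yg\,\ad\omega}\partial_\mu\omega
=A_\mu+\partial_\mu\omega+R_\mu(A,\omega),
\end{equation}
where
\begin{equation}
R_\mu=g[A_\mu,\omega]+\tfrac12g[\partial_\mu\omega,\omega]+O(g^2).
\end{equation}
It will be important that $R_i$ contains no time derivative, and that each term of $R_0$ contains at most one.

Let $\eta$ be an auxiliary field in the adjoint representation, with propagator $n$ and no interactions. We determine $\omega$ from the condition $NA^\omega=\eta$, that is
\begin{equation}\label{tree}
\omega=\eta-NA-NR(A,\omega).
\end{equation}
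Iteration gives a unique power series, which is a sum of trees. We draw each factor $N$ as a line, and call it a \emph{link}. A link leaves a vertex $A_\mu$ or $R_\mu$, and enters the next vertex as one of its factors $\omega$. We define
\begin{equation}
\hat A_\mu=A^\omega_\mu,\qquad \hat F_{0i}=e^{-g\,\ad\omega}F_{0i}.
\end{equation}
These fields are invariant under gauge transformations of $A$ with $\eta$ fixed. Indeed, a gauge transformation of $A$ can be undone by a change of $\omega$, and the solution of (\ref{tree}) is unique.

Let $O$ be a product of external fields, and $\hat O$ the same product of transformed fields. We shall prove that the connected graphs satisfy
\begin{equation}\label{key}
\la O\ra_{N,n}\cong\la\hat O\ra_F .
\end{equation}
The left side is calculated in the gauge (\ref{gf}). The right side consists of Feynman gauge graphs with one tree for each external field. The leaves $A$ of the trees are the ends of Feynman gauge propagators, and the leaves $\eta$ are joined in pairs. On this side, $\theta$ and $\tau$ occur only in the links and the $\eta$ lines.

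One prescription is needed. We call a propagator \emph{closing} if its two ends are at the same vertex, or are joined by a path of links. It forms with that path a loop $C$ containing no other propagator. We choose a spanning tree of the graph which contains all the links, and use the energies of the remaining lines as integration variables. The energy $p_C$ of a closing propagator is then one of these variables, and it flows only round $C$. \emph{We average the integrand over the sign of each $p_C$.} This has no effect on an integral which is already absolutely convergent.

\section{Convergence of the energy integrals}

Let $x$ be the energy of a line, or the list of energies of the lines at a vertex, and put $\la x\ra=1+|x|$. We say that $f(x)$ has \emph{degree} $d$, with \emph{excess} $\epsilon\ge0$, if
\begin{equation}\label{deg}
|f(x)|\lesssim\la x\ra^{d+\epsilon},\qquad
|f(x)-(-1)^df(x')|\lesssim\la x\ra^{d-1+\epsilon}\la x+x'\ra ,
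\end{equation}
the second bound being required for $|x+x'|\le|x|/2$. Thus the leading behaviour has parity $(-1)^d$. Degrees and excesses add under multiplication. A function bounded by $\la x\ra^{d-1+\epsilon}$ has degree $d$. So has a function of parity $(-1)^d$ which obeys the first bound, and whose gradient is bounded by $\la x\ra^{d-1+\epsilon}$. A logarithm costs an arbitrarily small excess.

\begin{lemma}
Consider a connected graph whose vertices have degree $1$, and whose lines are propagators of degree $-2$ and links of degree $-1$. Suppose the links alone form no loop. Allow every propagator an excess $b\ge0$, and let all further excesses add up to $\epsilon$, where $2b+\epsilon<1$. Then the integrand, averaged over the signs of the $p_C$, is bounded by an integrable function. This function depends on the lines and vertices only through the constants and exponents in (\ref{deg}).
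\end{lemma}

\begin{proof}
Let $z_\ell=\la e_\ell\ra$, where $e_\ell$ is the energy of line $\ell$. Let $z_V$ be the largest $z_\ell$ at the vertex $V$, and $z$ the largest of all. For the loop $C$ of a closing propagator, let $\mu_C$ be the largest $z_\ell$ among lines which touch $C$ without belonging to it (or $1$ if there is none). Each line of $C$ carries an energy $\pm p_C+O(\mu_C)$.

\emph{(a) The effect of averaging.} We call $C$ isolated, at a given point of the integration region, if $\la p_C\ra>\kappa\mu_C$. The constant $\kappa$ is chosen so large that all the $z_\ell$ on an isolated loop are within a factor $2$ of $\la p_C\ra$, and that the second bound in (\ref{deg}) applies to its lines and vertices under $p_C\to-p_C$.

Two loops $C\ne C'$ with a common vertex cannot both be isolated. For each contains a line which touches the other without belonging to it, so each would have much larger energy than the other. Now reverse $p_C$ on an isolated loop. The loop $C$ stays isolated, and so the loops which meet it stay non-isolated. The lines on or touching any other loop are unaffected. Hence the collection of isolated loops does not change.

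We may therefore average first over the isolated loops only, and afterwards over all the signs, without altering the result. It is enough to find an integrable bound after the first step.

The isolated loops are disjoint, so each $p_C$ occurs only in the product of the lines and vertices of its own loop. If $C$ has $r$ vertices, this product has degree $-2-(r-1)+r=-1$, which is odd. By (\ref{deg}), averaging it gains a factor $\mu_C/\la p_C\ra$. For a loop which is not isolated, this ratio is at least $1/\kappa$. So after the first step the integrand is bounded by a constant times
\begin{equation}\label{maj}
z^\epsilon\prod_{\rm propagators}z_\ell^{-2+b}\prod_{\rm links}z_\ell^{-1}\prod_Vz_V\prod_C\min\left(1,\frac{\mu_C}{\la p_C\ra}\right).
\end{equation}

\emph{(b) Power counting.} We now argue in the manner of Weinberg and Hepp \cite{wh}. Divide the integration region into cells $2^{j_\ell}\le z_\ell<2^{j_\ell+1}$, and put $j=\max j_\ell$. For $1\le h\le j$, let $\mathcal G_h$ be the sub-graph formed by the lines with $j_\ell\ge h$.

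To estimate the volume of a cell, build a spanning tree by taking lines in order of decreasing $j_\ell$. The other lines give a system of loop variables, and the number of them in $\mathcal G_h$ is the number $L_h$ of loops of $\mathcal G_h$. The volume is therefore $\lesssim\prod_h2^{L_h}$.

A component $\gamma$ of $\mathcal G_h$ with $I$ propagators, $J$ links and $r$ vertices has $I+J-r+1$ loops. Let $\delta_\gamma=1$ if $\gamma$ is one of the loops $C$, and $\delta_\gamma=0$ otherwise. If $\delta_\gamma=1$, all other lines touching $\gamma$ have $j_\ell<h$, so the last product in (\ref{maj}) supplies a factor $\frac12$ for this value of $h$. The integral of (\ref{maj}) over the cell is thus $\lesssim2^{\epsilon j}\prod_h\prod_\gamma2^{w(\gamma)}$, where
\begin{equation}
w(\gamma)=(I+J-r+1)-(2-b)I-J+r-\delta_\gamma=1-(1-b)I-\delta_\gamma .
\end{equation}

Suppose that a line $\ell$ of $\mathcal G_h$ lies on no loop of $\mathcal G_h$. Its energy is then a sum of external energies and energies of lines outside $\mathcal G_h$, so $h\le j_\ell\le h+{\rm const}$. This happens for only a bounded number of values of $h$, which contribute a bounded factor.

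For all other $h$, every line of $\gamma$ lies on a loop of $\gamma$. Since the links form no loop, either $I\ge2$, or else $I=1$ and $\gamma$ is one of the loops $C$. In both cases $w(\gamma)\le-1+2b$. The cell therefore contributes $\lesssim2^{-(1-2b-\epsilon)j}$. The number of cells with given $j$ is bounded by a power of $j+1$, so the sum converges.
\end{proof}

We now check that the graphs on the right of (\ref{key}) satisfy the Lemma, with $b=0$ and arbitrarily small $\epsilon$, uniformly in $0\le\theta\le1$.

The Feynman gauge gluon and ghost propagators have degree $-2$, and the Yang--Mills and ghost vertices have degree $1$. The Appendix shows that the same holds with quark loops included. The function $\Delta$ is even in $k_0$, and
\begin{equation}
|\Delta|+\la k_0\ra\,|\partial\Delta/\partial k_0|\lesssim1
\end{equation}
uniformly in $\theta$. So $\Delta$ and $u$ have degree $0$, while $v$ and the $\eta$ propagator $uv$ have degree $-2$.

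The link $N_0=k_0v$ has degree $-1$, and the vertex which it leaves has at most one time derivative. The link $N_i=K_iu$ has degree $0$, but the vertex which it leaves has no time derivative. We divide this link by $1+ik_0$ and multiply that vertex by $1+ik_0$, after which their degrees are $-1$ and $1$. The vertex at the root of each tree has at most one time derivative. All these statements hold separately for each power of $\Delta$, and so for each monomial $M$.

At fixed $\theta>0$ there is more decrease: $\Delta$, $u$ and $v$ have degree $-2$, $N$ has degree $-1$, and $n$ has degree $-4$. Then (\ref{prop}) has degree $-2$. So has a ghost line with its factor $N$, once a factor $1+ik_0$ has been moved to the ghost vertex. The Lemma thus applies to the left of (\ref{key}) too, with no links. Here a closing propagator returns to its own vertex. At a three-point vertex the colour factor vanishes. A higher vertex is bounded by $z_V^\epsilon$, and so supplies the last factor of (\ref{maj}) without averaging. These graphs are therefore absolutely convergent.

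\section{The change of gauge at fixed spatial momenta}

Formally, (\ref{key}) is the Faddeev--Popov argument. But some of the intermediate integrals are logarithmically divergent, and a careless change of energy variables could lose finite terms like those of Christ and Lee. We therefore use a cut-off, and a modified Slavnov--Taylor identity of the kind familiar from flow equations \cite{ell}. Throughout this section $\theta>0$ is fixed.

We introduce a multiplier field $B$, and the BRST transformation
\begin{equation}
sA=Dc,\qquad sc=-\tfrac12g[c,c],\qquad s\bar c=iB,\qquad sB=s\eta=0 .
\end{equation}
Then $s\hat O=0$. For $0\le t\le1$ we put $N_t=(1-t)N_F+tN$, and
\begin{equation}
S_t=S+\tfrac12\eta\cdot n^{-1}\eta+s\Psi_t,\qquad
\Psi_t=\bar c\cdot\left(N_tA-t\eta-\tfrac i2(1-t)n_FB\right).
\end{equation}
Let $S^{(2)}$ be the quadratic part of $S_t$, and $U$ the remainder. The $AA$ propagator is (\ref{prop}), with $N$ replaced by $N_t$ and $n$ by $(1-t)n_F+t^2n$. The $A\eta$, $\eta\eta$ and $AB$ propagators are, up to phases, $tnk_\mu$, $n$ and $k_\mu$. The ghost propagator is constant, and the others vanish.

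At $t=0$, the expectation value of $\hat O$ is the right side of (\ref{key}). At $t=1$, the field $\eta-NA$ has zero contraction with both $A$ and $\eta$. Every term in the solution of (\ref{tree}) contains this field, so $\hat O$ may be replaced by $O$, and we get the left side of (\ref{key}).

We multiply every propagator by $\chi=\exp(-k_0^2/\Lambda^2)$, with $\Lambda\ge1$, and denote the resulting Gaussian average by $\la\ \ra_0$. The links are not cut off, but they form no loop. So all energy integrals converge absolutely, and their variables may be changed freely.

Write $s=s_0+s_1$, where $s_0$ is the part linear in the fields. Let $\chi s_1$ denote the transformation in which the variation $s_1\phi$ of each field is multiplied by $\chi$. For any $Z$,
\begin{equation}\label{wick}
\la s_0Z\ra_0\cong0,\qquad \la(s_1S^{(2)})Z\ra_0\cong\la(\chi s_1)Z\ra_0 .
\end{equation}
The first relation holds because $s_0$ leaves $S^{(2)}$ invariant and commutes with $\chi$. The second says that the kinetic operator cancels the adjacent propagator, leaving $\chi$. (The contraction of this operator within its own vertex vanishes, since $f^{aab}=0$.) Both are identities between integrands, and need only relabellings.

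Invariance of $S_t$ gives $sU=-s_1S^{(2)}$. For $Z=e^{-U}Y$ we then have $sZ=e^{-U}sY+(s_1S^{(2)})Z$, and (\ref{wick}) gives
\begin{equation}\label{st}
\la e^{-U}sY\ra_0\cong\big\la\big((1-\chi)s_1\big)(e^{-U}Y)\big\ra_0 .
\end{equation}
None of these steps alters the connectedness of a graph, so we may keep connected graphs only.

Now differentiate $\la e^{-U}\hat O\ra_0$ with respect to $t$, using a dot for the derivative. A propagator $\chi G$ gives
\begin{equation}
\chi\dot G=\chi^2\dot G+\chi(1-\chi)\dot G .
\end{equation}
The terms $\chi^2\dot G$, together with the derivative of $U$, make up an insertion of $-\dot S_t=-s\dot\Psi_t$. Since $\hat O\,s\dot\Psi_t=s(\hat O\dot\Psi_t)$, we can apply (\ref{st}) with $Y=\hat O\dot\Psi_t$. Thus, up to relabellings, \emph{the $t$-derivative is a sum of graphs each of which has a factor $1-\chi$ on one line.}

It remains to let $\Lambda\to\infty$. The functions $\chi$ and $1-\chi$ have degree $0$, uniformly in $\Lambda$. The gluon, ghost and $\eta$ lines are treated as at the end of section 6. The terms of $\dot\Psi_t$ and $s\dot\Psi_t$ either have the form of a ghost vertex (possibly with one leg fewer), or merge with their two neighbouring lines into a line of degree $-2$.

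The only new feature is that a graph in (\ref{wick}) or (\ref{st}) may contain one line of degree $0$. It arises in one of three ways:
\begin{itemize}
\item as the factor $1$, $\chi$ or $1-\chi$ joining a variation $s_1\phi$ to the leg which it replaces;
\item as a kinetic operator times a propagator;
\item as $N_t$ or $\dot N_t$ times the momentum in $s_0A$ or in the $AB$ propagator.
\end{itemize}
In each case one end of this line is at a constant vertex with no other link. We move a factor $1+ik_0$ to that vertex, and count the line as a link. It can make a loop of links only by returning to the same vertex, and then the colour factor vanishes.

The Lemma therefore applies to every graph which has occurred, uniformly in $\Lambda$ and $t$. By dominated convergence each has a limit as $\Lambda\to\infty$, namely its sign-averaged integral, and those with a factor $1-\chi$ tend to zero. Integrating over $t$, we obtain (\ref{key}), with the $H_j$ in (\ref{cong}) given by the limits of the intermediate graphs.

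\section{The Coulomb limit}

We can now finish the proof of Theorem 1. Every term in (\ref{key}), including the $H_j$, is a polynomial in the independent variables $\tau(\bK_\ell)$, and relabellings permute these variables. So (\ref{key}) holds for each set separately. This is (\ref{main}) for connected graphs, with $f_\theta$ the sum of the sign-averaged integrands on the right of (\ref{key}) which belong to $M$. Section 6 gives the uniform bound.

For (\ref{rate}) we use
\begin{equation}
\Delta-\Delta|_{\theta=0}=-\tau\,\frac{\theta^2k^2}{\bK^2\Kb^2}.
\end{equation}
This function is even in $k_0$. Both it and $\la k_0\ra$ times its derivative are $\lesssim\min(1,\theta^2\la k_0\ra^2)\le\theta^a\la k_0\ra^a$, for $0\le a<1$. So it is $\theta^a$ times a function of degree $0$ and excess $a$. The difference $f_\theta-f_0$ is a sum of terms each containing one such factor, and the Lemma gives (\ref{rate}).

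For irreducible graphs, we choose $\tau=0$ on every momentum which is a combination of external momenta alone. This does not affect any line lying on a loop. The connected functions are then trees of irreducible parts joined by free Feynman gauge propagators, which are invertible in both formalisms. Order by order, each irreducible function is therefore a polynomial in connected functions and inverse propagators. The factors in each product have independent loop momenta, so (\ref{main}) and (\ref{rate}) carry over. In particular, no transversality of the external fields is needed.

Finally, we may relabel each term of the $H_j$ belonging to the set so that its monomial is $M$. Only relabellings which preserve $M$ then remain in (\ref{cong}). If the momenta in $M$ determine the loop momenta, such a relabelling is fixed by the way it permutes them and changes their signs. The group is then finite, and averaging over it removes every term $H-H\circ\rho$. This completes the proof.

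Since each graph on the right of (\ref{key}) converges by itself, these graphs may be sorted further by the quark loops which they contain, as is done in \cite{at18}.

For the sum of all the sets, the limit is simple. With $\tau=1$ and $\theta=0$ we have $N_0=0$, $N_i=K_i/\bK^2$ and $n=0$. The field $\eta$ disappears, and $\omega$ is the instantaneous solution of $\partial_i\hat A_i=0$. The Coulomb gauge Green functions are then given by Feynman gauge graphs with these trees attached and with the sign average of section 5. No regulator for the energies is needed, and no operator has to be added by hand. The Christ--Lee terms, which are part of the limit $\theta\to0$ \cite{doust}, are contained in these graphs, together with all their quark-loop corrections.

\section{Other values of the gauge parameter}

In (\ref{flow}), the same $\theta^2$ occurs inside and outside the bracket. We now take
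\begin{equation}\label{alpha}
\frac1{2\alpha}(\partial_iA_i+\theta^2\partial_0A_0)^2,\qquad \alpha=\lambda\theta^\sigma,\quad\lambda>0 .
\end{equation}
Formally, any $\sigma>0$ gives the Coulomb gauge in the limit. The true condition is stronger.

\begin{theorem}
If $\sigma>3/2$, or if $\alpha=0$, the connected Green functions in the gauge (\ref{alpha}) have, to all orders and in the sense of (\ref{main}), the same limit as in the flow gauge. If $\sigma\le3/2$, this fails for the one-loop $A_0A_0$ propagator. Its integrand, with respect to $d^3P/(2\pi)^3$ and with $\bQ=\bK-\bP$, differs from the flow gauge limit by
\begin{equation}\label{extra}
\frac{g^2C_G\,\alpha^2}{8\theta^3}\left[\frac1{|\bP||\bQ|(|\bP|+|\bQ|)^3}+o(1)\right].
\end{equation}
\end{theorem}

\begin{proof}
The gauge (\ref{alpha}) is (\ref{gf}), with $N$ taken at $\tau=1$ and with $n=\alpha/\Kb^4$. Section 7 applies unchanged. On the right of (\ref{key}), $\alpha$ occurs only in the $\eta$ lines. For $0\le b\le2$,
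\begin{equation}\label{nb}
|n|+\la k_0\ra\,|\partial n/\partial k_0|\lesssim\alpha\,\theta^{b-2}\la k_0\ra^{b-2}.
\end{equation}
If $\sigma>3/2$ we can choose $b<1/2$ with $\sigma+b>2$. By the Lemma, every graph containing an $\eta$ line then tends to zero. The other graphs do not depend on $\alpha$. This proves the first part, the case $\alpha=0$ being immediate.

Now let $\sigma\le3/2$. At order $g^2$, a non-zero two-point graph with an $\eta$ line has just two propagators. If at most one $\eta$ line lies on the loop, we use (\ref{nb}) for that line, with $b$ close to $1$, and count its excess in $\epsilon$. The graph is then $O\big((1+\alpha)\alpha\theta^{b-2}\big)$, which is $o(\alpha^2/\theta^3)$. The graphs without $\eta$ lines tend to the flow gauge limit, and their error is also $o(\alpha^2/\theta^3)$.

There remains the graph with two $\eta$ lines on the loop. For $A=0$, (\ref{tree}) gives
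\begin{equation}
\hat A=\partial\eta+\tfrac12g\,(1-\partial N)[\partial\eta,\eta]+O(g^2).
\end{equation}
With $q=k-p$, the graph is therefore
\begin{equation}\label{etaloop}
\frac{g^2C_G}8\int\frac{dp_0}{2\pi}\,n(p)\,n(q)\,\big[p_0-q_0-k_0N_\mu(k)(p-q)_\mu\big]^2 .
\end{equation}
As $\theta\to0$, the square bracket is $2p_0(1+o(1))+O(1)$. We put $p_0=x/\theta$, and find by dominated convergence that (\ref{etaloop}) is asymptotic to
\begin{equation}
\frac{g^2C_G\,\alpha^2}{2\theta^3}\int\frac{dx}{2\pi}\,\frac{x^2}{(\bP^2+x^2)^2(\bQ^2+x^2)^2}.
\end{equation}
The integral follows by differentiating
\begin{equation}
\int dx\,\frac{x^2}{(\bP^2+x^2)(\bQ^2+x^2)}=\frac\pi{|\bP|+|\bQ|}
\end{equation}
with respect to $\bP^2$ and $\bQ^2$, and gives (\ref{extra}).

The leading term in (\ref{extra}) is positive and has a convergent spatial integral. Using $d^3P=2\pi|\bP||\bQ|\,d|\bP|\,d|\bQ|/|\bK|$, this integral is
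\begin{equation}\label{shift}
\frac{g^2C_G}{64\pi^2}\,\frac{\alpha^2}{\theta^3}\,\frac1{\bK^2}.
\end{equation}
So no relabelling can remove the term.
\end{proof}

For $\sigma<3/2$, (\ref{shift}) is an energy divergence which does not cancel. For $\sigma=3/2$ it is a finite, instantaneous addition to the Coulomb propagator, which depends on $\lambda$. As a check on the normalization, the same graph at $\theta=1$ gives $g^2C_G\alpha^2/(64\pi^2k^2)$ for the transverse part of the propagator. This is the familiar one-loop term quadratic in the covariant gauge parameter.

The commutator $[\partial_0\eta,\eta]$ has the form of a L\'evy area. The limiting value $b=1/2$ corresponds to the Hurst index $1/4$, at which the area of fractional Brownian motion ceases to converge \cite{cq}.

\section{Conclusion}

The cancellations found in \cite{at18} extend to all orders, to any number of renormalized quark loops, and to all external gluon fields, and they take place within each set of graphs. The reason is that an off-shell Green function in the flow gauge is a Feynman gauge expectation value of a gauge-invariant functional. In that form, the only energy divergences left are one-loop integrals whose leading terms are odd. The same limit is obtained from the Landau-type gauge $\alpha=0$ of \cite{bz,at21}, and from $\alpha\propto\theta^\sigma$ precisely when $\sigma>3/2$.

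Our results are for Euclidean external energies and fixed spatial momenta. We have not done the spatial integrals over gluon and ghost loops, and we make no claim about their ultraviolet divergences. The corrections to the Christ--Lee terms are obtained as finite sums of convergent integrals, which we have not reduced to closed form.

\section{Appendix: bounds on the quark loops}

Dimensional regularization preserves the gauge invariance of $\Gamma$, and the counter-term is a multiple of $S_{YM}$. For each flavour, of mass $m$,
\begin{equation}
\Pi(k^2)=-\frac{g^2}{4\pi^2}\int_0^1dy\,y(1-y)\ln\frac{m^2+y(1-y)k^2}{\mu^2},
\end{equation}
with a suitable choice of the scale $\mu$. This is even in $k_0$, grows logarithmically, and has derivative $O(1/\la k_0\ra)$. So it has degree $0$, with arbitrarily small excess.

Let $\Gamma_r$ be a loop with $r\ge3$ gluons, whose quark lines carry momenta $l+q_j$. We split the integral at $|l|=\Omega$, where $\Omega=2(1+m+\sum|q_j|)\lesssim\la x\ra$.

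For $|l|>\Omega$ we expand in $q_j$ and $m$. After subtraction this part is $O(\Omega^{4-r}\ln\Omega)$, and its gradient at fixed $\Omega$ is $O(\Omega^{3-r}\ln\Omega)$.

For $|l|<\Omega$, each propagator is bounded by $[m^2+(l+q_j)^2]^{-1/2}$, and its gradient by a constant times the square of this. By H\"older's inequality, the integral of a product of $r'$ such factors is at most
\begin{equation}
\int_{|l|<2\Omega}d^4l\,(m^2+l^2)^{-r'/2}.
\end{equation}
This is $O(\Omega)$ for $r'=3$, $O(\ln\Omega)$ for $r'=4$, and $O(1)$ for $r'>4$. Hence, for any $\epsilon>0$,
\begin{equation}\label{qb}
|\Gamma_3|\lesssim\la x\ra^{1+\epsilon},\qquad
|\nabla\Gamma_3|\lesssim\la x\ra^{\epsilon},\qquad
|\Gamma_r|\lesssim\la x\ra^\epsilon\quad(r\ge4),
\end{equation}
where $\nabla$ acts on all components of the momenta.

The vertices with $r\ge4$ thus have degree $1$. The vertex $\Gamma_3$ is a tensor of rank three, so it is odd under reversal of all its four-momenta. Writing $\bK$ for its spatial arguments,
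\begin{equation}
\Gamma_3(x,\bK)+\Gamma_3(x',\bK)=\Gamma_3(x,\bK)-\Gamma_3(-x',-\bK),
\end{equation}
and the bound on the gradient gives the second part of (\ref{deg}). So $\Gamma_3$ has degree $1$ also.

For $m=0$, the only change is near the points $l=-q_j$. At generic spatial momenta, these points are either identical or a fixed distance apart. The singularities are then integrable, uniformly in the energies, provided no four lines of a quark loop carry identically the same momentum. Four such lines would cut off three parts of the graph without external legs, each containing a loop. This requires at least four loops in all.

The bound on $\nabla\Gamma_3$ is needed only for large $x$. The three points $-q_j$ are then not all close together, so at most three of the four factors are singular at once. Thus the vertices have degree $1$ for massless quarks as well, in all graphs up to three loops.

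\end{document}
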